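# A short proof of the basis theorem for Garsia–Haiman modules of hook shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adin, Remmel and Roichman constructed a family of bases for the Garsia–Haiman module of a hook and gave generators for its defining ideal. Their proofs establish spanning and take linear independence from the $n!$ theorem. We derive both spanning and independence from one elementary lemma. The $n!$ theorem for hooks, and the facts needed about the classical coinvariant algebra, are proved by the same argument.

## 1. The theorem

Fix $1\le k\le n$, and put $p=k-1$ and $q=n-k$. Let $R=\mathbb Q[x_1,\dots,x_n,y_1,\dots,y_n]$, and write $f\circ g=f(\partial_x,\partial_y)\,g$. Let $\Delta$ be the $n\times n$ determinant whose $i$-th row is
$$(x_i,\ x_i^2,\ \dots,\ x_i^p,\ 1,\ y_i,\ y_i^2,\ \dots,\ y_i^q).$$
The *Garsia–Haiman module* of the hook $(n-k+1,1^{k-1})$ is
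$$H=R/J,\qquad J=\{f\in R: f\circ\Delta=0\}.$$
The map $f\mapsto f\circ\Delta$ carries each basis of $H$ to a basis of the space of derivatives of $\Delta$.

Let $I$ be the ideal generated by

* **(i)** the symmetric polynomials without constant term in the $x$'s, and those in the $y$'s;
* **(ii)** the monomials $x_iy_i$, the products of $p+1$ distinct $x$'s, and the products of $q+1$ distinct $y$'s.

For $A\subseteq[n]$, let $x_A$ be the set of variables $x_i$ with $i\in A$. The *coinvariant algebra* $C(x_A)$ is the quotient of $\mathbb Q[x_A]$ by the ideal generated by its symmetric polynomials without constant term. Define $y_B$ and $C(y_B)$ likewise.

A *triple* $t=(A,c,B)$ is a decomposition $[n]=A\sqcup\{c\}\sqcup B$ with $|A|=p$ and $|B|=q$. Put
$$m_t=\prod_{i\in A,\ i>c}x_i\prod_{j\in B,\ j<c}y_j .$$

**Theorem 1** ([ARR, Theorems 1.4 and 1.5]). *For each triple $t=(A,c,B)$, choose any sets $\mathcal X_t\subset\mathbb Q[x_A]$ and $\mathcal Y_t\subset\mathbb Q[y_B]$ representing bases of $C(x_A)$ and $C(y_B)$. Then the products*
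$$m_t\,f\,g\qquad(t\text{ a triple},\ f\in\mathcal X_t,\ g\in\mathcal Y_t)$$
*form a basis of $H$. Moreover, $J=I$ and $\dim H=n!$.*

For $\pi=\pi_1\cdots\pi_n\in S_n$, let $\operatorname{Des}\pi=\{i:\pi_i>\pi_{i+1}\}$, and put
$$X_\pi=\prod_{\substack{i\in\operatorname{Des}\pi\\ i<k}}x_{\pi_1}\cdots x_{\pi_i},\qquad Y_\pi=\prod_{\substack{i\in\operatorname{Des}\pi\\ i\ge k}}y_{\pi_{i+1}}\cdots y_{\pi_n},$$
$$X'_\pi=\prod_{\substack{i<j\le k\\ \pi_i>\pi_j}}x_{\pi_i},\qquad Y'_\pi=\prod_{\substack{k\le i<j\\ \pi_i>\pi_j}}y_{\pi_j}.$$

**Theorem 2** ([ARR, Theorem 1.3 and Corollary 1.7]). *Each of the following families, indexed by $\pi\in S_n$, is a basis of $H$: the $k$-th descent monomials $X_\pi Y_\pi$, the $k$-th Artin monomials $X'_\pi Y'_\pi$, and the $k$-th Haglund monomials $X_\pi Y'_\pi$.*

## 2. Earlier proofs, and what is new

Adin, Remmel and Roichman [ARR] prove spanning in Theorem 1 with a filtration and an analysis of eight cases. They give a second spanning proof for the descent monomials by straightening. Both times they deduce independence by citing $\dim H=n!$. A complete proof along their lines therefore includes a proof of that equality, for which the main routes are these.

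* Garsia and Haiman [GH] proved it for hooks by orbit harmonics and "kicking". This method builds a basis of functions on an $S_n$-orbit, passes to the associated graded ring, and applies a criterion requiring a symmetric Hilbert series. See also Assaf and Garsia [AG].
* Aval [Av] proved it for hooks, together with $J=I$, by working directly with $\Delta$ and a different monomial basis. His spanning proof uses four families of identities and a case analysis. His independence proof uses five lemmas about chains of diagrams.
* Haiman [Ha] proved it for all shapes using the Hilbert scheme. Griffeth [Gr] has recently given a proof using Cherednik algebras.

Stembridge [St] found the $q,t$-Kostka polynomials for hooks. See Chou [Ch] for the present state of the basis problem for other shapes.

**What is new is the proof.** We give each triple an integer weight and prove one lemma about it. The lemma replaces the eight cases of [ARR]. It also gives independence in a few lines, so none of the three routes above is needed.

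Beyond linear algebra, the proofs of Theorems 1 and 2 use only the fact that power sums generate the symmetric polynomials. We do not assume the dimension of the coinvariant algebra, its Artin basis, or its Garsia–Stanton descent basis [Ga, GS].

Some ideas are borrowed. The filtration by the monomials $m_t$ is from [ARR]. Testing a linear relation against complementary monomials appears in [Av, §4]; here we complement only the squarefree factor $m_t$, which makes the triangularity easy to see. The weight is suggested by line shellings of polytopes [BM] and by the use of shellings to construct bases [Ga].

## 3. Proof of Theorem 1

For a triple $t=(A,c,B)$, define
$$F_t=\prod_{i\in A}x_i\prod_{j\in B}y_j,\qquad m_t^*=F_t/m_t,\qquad w(t)=\sum_{i\in A}i-\sum_{j\in B}j .$$
Call $w(t)$ the *weight* of $t$. Note that a squarefree monomial divides some $F_t$ exactly when it is divisible by none of the monomials (ii).

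**Lemma.**

**(a)** *Let $s\ne t$ be triples. If $m_t\mid F_s$, then $w(s)>w(t)$. If $m_t^*\mid F_s$, then $w(s)<w(t)$.*

**(b)** *If a monomial $u$ divides some $F_t$, then $m_s\mid u\mid F_s$ for some triple $s$.*

*Proof.* (a) Encode $t=(A,c,B)$ as the vector with $t_i=1,0,-1$ for $i\in A$, $i=c$, $i\in B$ respectively, and encode $s$ likewise. Both vectors have sum $p-q$. Hence they differ at some $i\ne c$, and
$$w(s)-w(t)=\sum_{i\ne c}(i-c)(s_i-t_i).$$
We have $(i-c)t_i=|i-c|$ at the indices occurring in $m_t$, and $(i-c)t_i=-|i-c|$ at those occurring in $m_t^*$. Since $|s_i|\le1$, the summands of the first kind are $\le0$ and those of the second kind are $\ge0$. They are not all zero. If $m_t\mid F_s$, those of the first kind vanish. If $m_t^*\mid F_s$, those of the second kind vanish.

(b) Take $s=(A,c,B)$ of least weight with $u\mid F_s$. Suppose that a variable of $m_s$, with index $i$, does not divide $u$. Exchanging $i$ and $c$ preserves $u\mid F_s$ and lowers the weight by $|i-c|$, a contradiction. ∎

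We prove Theorem 1 by induction on $n$. Write $V$ for the Vandermonde determinant. For $k=n=d$ we have $\Delta=\pm V(x_1,\dots,x_d)$ and $R/I=C(x_1,\dots,x_d)$, so the theorem implies:

> $(*)$ The coinvariant algebra in $d$ variables has dimension $d!$, and $f\mapsto f\circ V$ is a well-defined injective map on it.

This is trivial for $d=0$. Since $p,q<n$, we may use $(*)$ for $d=p$ and $d=q$.

Let $W_t$ be the span of the products $fg$ with $f\in\mathcal X_t$ and $g\in\mathcal Y_t$. These products are a basis of $W_t$, which maps isomorphically onto $C(x_A)\otimes C(y_B)$.

Laplace expansion gives
$$\Delta=\sum_{t=(A,c,B)}\pm\,F_t\,V(x_A)\,V(y_B).\tag{1}$$
The term indexed by $t$ involves only the variables of $F_t$. It is therefore killed by every squarefree monomial not dividing $F_t$. In particular, $F_t$ kills all the other terms. Differentiating each row of the minors $\det(x_i^j)_{i\in A,\,1\le j\le p}$ and $\det(y_i^j)_{i\in B,\,1\le j\le q}$, we get
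$$F_t\circ\Delta=\pm\,p!\,q!\,V(x_A)\,V(y_B).\tag{2}$$

**Step 1: $I\subseteq J$.** The monomials (ii) kill every term of (1). For $j\ge1$, the operator $\sum_i\partial_{x_i}^j$ sends $\Delta$ to the sum of the $n$ determinants obtained by applying $\partial_x^j$ to one column. The new column is zero or a multiple of another column, so each determinant vanishes. The same holds for $y$. Thus $J$ contains the power sums, and hence all the generators (i).

**Step 2: the products span $R/I$.** Let $U=I+\sum_t m_tW_t$. We show that $m_tR\subseteq U$ by downward induction on $w(t)$. This suffices, because some $m_t$ equals $1$, by (b) with $u=1$.

The quotient of $R$ by the generators (i) and the variables $z\nmid F_t$ is $C(x_A)\otimes C(y_B)$. Therefore
$$m_tR\subseteq m_tW_t+I+\sum_{z\nmid F_t}z\,m_tR .$$
Each $zm_t$ here is squarefree. If it is not in $I$, then (b) gives a triple $s$ with $m_s\mid zm_t\mid F_s$. We have $s\ne t$ since $z\mid F_s$, so $w(s)>w(t)$ by (a). By induction, $zm_tR\subseteq m_sR\subseteq U$.

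**Step 3: the products are independent in $R/J$.** Suppose that $\sum_s m_sf_s\in J$, where the $f_s\in W_s$ are not all zero. Choose $t=(A,c,B)$ of least weight with $f_t\neq0$, and multiply the relation by $m_t^*$.

Let $f_s\ne0$. The monomial $m_sm_t^*$ kills the term of (1) indexed by $r$ unless $m_s\mid F_r$ and $m_t^*\mid F_r$. In that case (a) and the choice of $t$ give
$$w(s)\le w(r)\le w(t)\le w(s),$$
and the strict inequalities in (a) force $s=r=t$. So only the summand $s=t$ contributes, and by (2),
$$0=(f_tF_t)\circ\Delta=\pm\,p!\,q!\;f_t\circ\bigl(V(x_A)V(y_B)\bigr).$$
On $C(x_A)\otimes C(y_B)$, the map $f\mapsto f\circ(V(x_A)V(y_B))$ is a tensor product of two injective maps, by $(*)$. Hence $f_t=0$, a contradiction.

The products span $R/I$ and are independent in its quotient $R/J$. So they are a basis of both, and $I=J$. There are $n!/(p!\,q!)$ triples, and each contributes $p!\,q!$ products by $(*)$. Thus $\dim H=n!$. ∎

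*Remark.* The weight has a geometric meaning, which the proof does not use. The triples are the vertices of the simple polytope $\{v\in[-1,1]^n:\sum v_i=p-q\}$, and $w$ is a linear function on it. The variables of $m_t$ label the edges going down from $t$, and those of $m_t^*$ label the edges going up.

## 4. Proof of Theorem 2

We again use induction on $n$. For $k=n$, the theorem says that the classical descent monomials $X_\pi$ form a basis of the coinvariant algebra, as do the classical Artin monomials $X'_\pi$. After relabelling the variables, we may assume this for any totally ordered set of fewer than $n$ indices. The empty set is trivial.

Fix a triple $t=(A,c,B)$. Let $\pi$ range over the permutations that list $A$ in any order, then $c$, then $B$ in any order. Write $m_t=m_xm_y$, separating the $x$'s from the $y$'s.

Separating the pairs with $j=k$ in the definition of $X'_\pi$ gives
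$$X'_\pi=m_x\cdot(\text{Artin monomial of }\pi_1\cdots\pi_p).$$

For $X_\pi$, use the rotated order $c+1\prec\dots\prec n\prec1\prec\dots\prec c$. Let $[\,\cdot\,]$ be $1$ for a true statement and $0$ for a false one. The two orders disagree on $i,j$ exactly when one of them exceeds $c$ and the other does not, so
$$[i>j]=[i\succ j]+[i>c]-[j>c].$$
For $l\le p$, sum this identity over the consecutive pairs of the word $\pi_l\cdots\pi_p\,c$. The left side becomes the exponent of $x_{\pi_l}$ in $X_\pi$. Since $c$ is the $\prec$-largest index, the right side becomes $[\pi_l>c]$ plus the number of $\prec$-descents of $\pi_l\cdots\pi_p$. Thus
$$X_\pi=m_x\cdot(\text{descent monomial of }\pi_1\cdots\pi_p\text{ for the order }\prec).$$

By induction, as the listing of $A$ varies, both $X_\pi/m_x$ and $X'_\pi/m_x$ run through bases of $C(x_A)$.

Reading $\pi$ backwards and reversing the order on $[n]$ turns the definitions of $Y_\pi,Y'_\pi$ into those of $X_\pi,X'_\pi$, with $y,B,q$ in place of $x,A,p$. So, as the listing of $B$ varies, both $Y_\pi/m_y$ and $Y'_\pi/m_y$ run through bases of $C(y_B)$. The two listings vary independently, so each of the three families is an instance of Theorem 1. ∎

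## 5. Supplement: descent representations

The main theorem is now proved. For completeness we also deduce the decomposition of $H$ into descent representations [ARR, Theorem 1.13 and Corollary 1.14]. We use the straightening and trace method of [ABR], and claim no novelty for it. The explicit matrices for Coxeter generators used in [ARR] are not needed.

Let $P$ be the quotient of $R$ by the monomials (ii). Encode a nonzero monomial $x^\alpha y^\beta$ of $P$ by the vector $v=\alpha-\beta\in\mathbb Z^n$. Its *shape* $\lambda$ is the weakly decreasing rearrangement of $v$. This identifies the nonzero monomials with the integer vectors whose shape has $\lambda_k=0$.

For shapes of the same bidegree, write $\lambda\trianglelefteq\lambda'$ if $\lambda_1+\dots+\lambda_i\le\lambda'_1+\dots+\lambda'_i$ for all $i$. Equivalently, dominance holds separately for the $x$-exponents and the $y$-exponents, as in [ARR].

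For $D\subseteq[n-1]$, let $\lambda^D$ be the shape with $\lambda^D_i-\lambda^D_{i+1}=[i\in D]$. The descent monomial $a_\pi=X_\pi Y_\pi$ has shape $\lambda^{\operatorname{Des}\pi}$. Let $H_{\trianglelefteq D}$ and $H_{\triangleleft D}$ be the spans in $H$ of the $a_\pi$ of shape $\trianglelefteq\lambda^D$ and $\triangleleft\lambda^D$ respectively.

Let $M^D$ be the permutation module on the rearrangements of $\lambda^D$. Solomon's *descent representation* [So] is given, as a character, by
$$\rho^D=\sum_{E\subseteq D}(-1)^{|D\setminus E|}M^E .$$

**Theorem 3.** *The spaces $H_{\trianglelefteq D}$ and $H_{\triangleleft D}$ are stable under the diagonal action of $S_n$, and their quotient $Q_D$ is isomorphic to $\rho^D$. Consequently $H\cong\bigoplus_{D\subseteq[n-1]}\rho^D$, where $\rho^D$ lies in $x$-degree $\sum_{i\in D,\,i<k}i$ and $y$-degree $\sum_{i\in D,\,i\ge k}(n-i)$.*

*Proof.* Put $\theta_i=e_i(x)$ for $1\le i<k$ and $\theta_i=e_{n-i}(y)$ for $k\le i<n$. Thus $\theta_i$ is the sum of the monomials of shape $\lambda^{\{i\}}$. The other elementary symmetric polynomials of positive degree vanish in $P$, so $H=P/(\theta_1,\dots,\theta_{n-1})$ by Theorem 1.

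Say that $\pi$ *sorts* $v$ if $v_{\pi_1}\ge\dots\ge v_{\pi_n}$. Given a monomial with vector $v$ and shape $\lambda$, let $\pi$ sort $v$ with ties broken by increasing index, and set
$$h_i=\lambda_i-\lambda_{i+1}-[i\in\operatorname{Des}\pi].$$
The map $v\mapsto(\pi,h)$ is a bijection onto $S_n\times\mathbb Z_{\ge0}^{n-1}$.

Expand $a_\pi\theta^h=a_\pi\prod_i\theta_i^{h_i}$ in $P$. A nonzero term has vector $u=u^0+u^1+\dots+u^r$, where $u^0$ comes from $a_\pi$ and each other summand comes from one factor $\theta_i$. The shapes of the $u^j$ add up to $\lambda$.

The sum of the $i$ largest entries of a vector is subadditive. So $u$ has shape $\trianglelefteq\lambda$, and in case of equality every permutation that sorts $u$ sorts all the $u^j$. In that case $u$ is obtained from $v$ by permuting entries within the level sets of $u^0$. These sets are the increasing runs of $\pi$, and on each of them $v_i$ weakly decreases with $i$. Hence $u\le v$ lexicographically. Finally, $u=v$ for exactly one term, the one in which $\pi$ sorts every $u^j$.

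Thus the products $a_\pi\theta^h$ are unitriangular with respect to the monomials, and form a basis of $P$. Those indexed by vectors of shape $\trianglelefteq\lambda^D$ span the same space as the monomials of those shapes, and likewise for $\triangleleft\lambda^D$. These two spaces are $S_n$-stable, their quotient is $M^D$, and their images in $H$ are $H_{\trianglelefteq D}$ and $H_{\triangleleft D}$.

It follows that $Q_D$ is a module with basis $\{a_\pi:\operatorname{Des}\pi=D\}$, and that $M^D$ has the basis
$$a_\pi\prod_{i\in D\setminus\operatorname{Des}\pi}\theta_i\qquad(\operatorname{Des}\pi\subseteq D).$$
The $\theta_i$ are invariant. So for $\sigma\in S_n$, the coefficient of $a_\pi\theta^h$ in $\sigma(a_\pi\theta^h)$ equals that of $a_\pi$ in $\sigma(a_\pi)$, both taken in our basis of $P$. Taking traces gives $M^D=\sum_{E\subseteq D}Q_E$ as characters. Inclusion–exclusion gives $Q_D\cong\rho^D$.

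A linear extension of $\trianglelefteq$ filters $H$ by bigraded submodules with quotients $Q_D$. The filtration splits by Maschke's theorem, and the stated degrees are those of $a_\pi$ for $\operatorname{Des}\pi=D$. ∎

By Young's rule, the multiplicity of the irreducible $S^\nu$ in $M^D$ is the number of standard tableaux of shape $\nu$ with descent set contained in $D$. Its multiplicity in $\rho^D$ therefore counts those with descent set exactly $D$. So Theorem 3 also decomposes every bigraded component of $H$ into irreducibles.
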